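# Efficient estimation of jump activity and volatility functionals in pure-jump semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ increments of a semimartingale driven by a symmetric $\beta$-stable process, with unknown stochastic drift and volatility. We determine the exact asymptotic minimax risk for the jump activity index $\beta$, outside a discrete set of critical values, and construct an estimator that attains it. The model allows leverage, lower-activity jumps and arbitrarily rough volatility. For semimartingale coefficients and $\beta\ge1$, the optimal variance is the same as for a Lévy process. As the Hölder exponent $\kappa$ of the volatility decreases, the rate stays $\sqrt n$, but the optimal variance jumps infinitely many times. At $\beta=1$, with a moderately smooth drift, it equals $2/\sum_{i\ge m}i^{-2}$, where $m=\max(1,\lfloor 1/(2\kappa)\rfloor)$. We also construct efficient estimators of smooth integrated volatility functionals. Finally, we show that the drift threshold in the spot volatility theory of Yan, Chen and Li cannot be crossed by any method.

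## 1. Introduction

Let

$$X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_{s-}\,dZ_s+R_t,\qquad 0\le t\le1. \tag{1}$$

Here $Z$ is an $(\mathcal F_t)$-Lévy process with $\mathbb Ee^{\mathrm iuZ_t}=e^{-t|u|^\beta}$. The processes $b,\sigma,R$ are càdlàg and adapted, and $R$ collects jumps of lower activity. We observe the increments $Y_i$ of $X$ over the cells $I_i=((i-1)/n,i/n]$, $1\le i\le n$. The targets are $\beta$ and

$$V(g)=\int_0^1g(\sigma_t)\,dt .$$

**Previous results.**

- For stable Lévy processes, the Fisher information was studied by Aït-Sahalia and Jacod [1], and efficient estimation was settled by Brouste and Masuda [3]. Clément and Gloter [5] treat parametric SDEs.
- For nonparametric $\sigma$, Todorov and Tauchen [14] and Todorov [12, 13] gave $\sqrt n$-consistent estimators of $\beta$ with successively smaller variances; see also Kolokolov [8]. The theory in [13] assumes $\beta>1$ and Itô semimartingale coefficients. To my knowledge, no estimator was known to be efficient, and no $\sqrt n$ result allowed arbitrarily rough volatility.
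- For $V(g)$, central limit theorems are known for powers and Laplace transforms [14, 15]. For general $g$, Chen, Li, Xie and Yan [4] prove consistency. I know of no pure-jump counterpart of the efficient Brownian theory of Jacod and Rosenbaum [7].
- Yan, Chen and Li [19] develop spot volatility inference for $\beta>1/(1+\rho)$, where $\rho\le1$ is the Hölder exponent of the drift. They leave $\beta\le1/2$ open and point to inference on $V(g)$ as a next step.

**New results.** Theorem 1 gives the efficiency bound for $\beta$ and an estimator that attains it. Theorem 2 shows that this bound is a step function of the roughness, with infinitely many steps. This differs from the familiar semiparametric picture, where the classical bound is attained down to a smoothness threshold and the rate $\sqrt n$ is lost below it (see [9]). Theorem 3 gives efficient estimators of $V(g)$, and the minimax rate when the volatility is too rough for them. Theorem 4 shows that our two main structural restrictions are necessary, and answers the open problem of [19] in the negative.

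**Borrowed ideas.** We use locally normalized characteristic functions [13] on refining frequency grids [6], projection on Bhattacharyya scores [2, 18], U-statistic corrections around a pilot estimator [9], polar forms of polynomials [10], and random bumps with prescribed moments [17].

## 2. Assumptions and results

### 2.1 The model

Fix $\kappa\in(0,1]$, $\rho\in[0,1]$ and a compact interval $B\subset(1/(1+\rho),2)$. For $\beta\in B$ put

$$\lambda=1+\rho-1/\beta>0 .$$

Fix also $K>1$ and a bounded function $\omega$ with $\omega(h)\to0$ as $h\to0$. The class $\mathcal P$ consists of the models (1) with $\beta\in B$ that satisfy the following for all $0\le t<t+h\le1$.

**(A1)** $|b|$, $\sigma$ and $1/\sigma$ are at most $K$, and $\sigma>0$.

**(A2)** $\mathbb E|\sigma_{t+h}-\sigma_t|^{1/\kappa}\le Kh$ and $\mathbb E\big[1\wedge\big(h^{-1/\beta}\int_t^{t+h}|b_s-b_t|ds\big)^{1/\lambda}\big]\le Kh$.

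**(A3)** There are $\mathcal F_t$-measurable forecast paths $\sigma^\circ,b^\circ$ such that

$$\mathbb E\Big[h^{-1}\!\int_t^{t+h}\!|\sigma_s-\sigma^\circ_s|\,ds\Big]+\mathbb E\Big[1\wedge h^{-1/\beta}\!\int_t^{t+h}\!|b_s-b^\circ_s|\,ds\Big]\le K\sqrt h\,\omega(h).$$

**(A4)** $\mathbb E\big[1\wedge h^{-1/\beta}|R_{t+h}-R_t|\,\big|\,\mathcal F_t\big]\le K\sqrt h\,\omega(h)$.

A Brownian motion $W$ of the filtration is automatically independent of $Z$ and of the Poisson measures of the filtration. Its whole path can therefore be added to $\mathcal F_0$. For this reason the class contains the usual models.

*Rough volatility.* If $(b,\sigma)$ is $\mathcal F_0$-measurable, (A3) is trivial. Condition (A2) holds if the increments of $\sigma$ and $b$ are $O(h^\kappa)$ and $O(h^\rho)$ in every $L^q$. This covers fractional volatility with any Hurst index.

*Semimartingales with leverage.* Let $d\sigma_t=a_tdt+a'_tdW_t+dM_t$. Suppose that $a,a'$ are bounded and $a'$ is $L^2$-continuous. Let $M$ be a compensated Poisson integral whose integrand is dominated by a fixed square-integrable function; it may depend on $Z$ in any way. Then (A2) holds for $\kappa\le1/2$. Splitting small and large jumps gives $\mathbb E|M_{t+h}-M_t|=o(\sqrt h)$, so (A3) holds with $\sigma_s^\circ=\sigma_t+a'_t(W_s-W_t)$. If $\beta\ge1$, the same argument covers $b$, with $\rho=1/2$. The volatility may also be a Lipschitz function of a rough factor and a semimartingale factor.

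*Other jumps.* Condition (A4) holds if $R$ is a sum of jumps whose compensator $\nu_t(dx)dt$ has $\int(1\wedge|x|^{\beta'})\nu_t(dx)$ bounded for some $\beta'<\beta/2$. As in [13], this accommodates locally stable drivers such as tempered stable processes.

### 2.2 The information bound

Let $f(y;\beta,c,\mu)$ be the density with characteristic function $\exp(\mathrm iu\mu-c|u|^\beta)$, and let $f_\beta=f(\cdot;\beta,1,0)$. The variables $S_i=n^{1/\beta}(Z_{i/n}-Z_{(i-1)/n})$ are i.i.d. with density $f_\beta$. Unmarked norms and inner products are those of $L^2(f_\beta)$. Define

$$\ell[F](y)=\frac1{\pi f_\beta(y)}\int_0^\infty\cos(uy)\,F(u)\,e^{-u^\beta}du .$$

Then $\ell_1=\ell[-u^\beta\log u]$ and $\ell_2=\ell[-u^\beta]$ are the scores for $\beta$ and $c$. More generally, $\ell[u^{j\beta+2a}]=\pm\,\partial_c^j\partial_\mu^{2a}f/f$.

Let $\mathbb L=\mathbb N_0^2\setminus\{(0,0),(1,0)\}$ and

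$$\Lambda(\beta)=\{(j,a)\in\mathbb L:\ j\kappa+2a\lambda\le\tfrac12\}.$$

Call $\beta$ *noncritical* if $j\kappa+2a\lambda\ne\frac12$ for all $(j,a)\in\mathbb L$. For given $\beta$ and $\rho$ with $2a\lambda\neq\frac12$ for all $a$, this excludes a discrete set of $\kappa$.

The meaning of $\Lambda(\beta)$ is as follows. From one cell to the next, the normalized scale can move by $n^{-\kappa}$ and the normalized location by $n^{-\lambda}$. The $(j,2a)$-th moment of these movements perturbs the density by a multiple of $n^{-j\kappa-2a\lambda}\partial_c^j\partial_\mu^{2a}f$. The set $\Lambda(\beta)$ lists the perturbations that are visible at the scale $n^{-1/2}$.

For finite $\Lambda\subset\mathbb L$, let $\mathcal M_\Lambda$ be the span of the functions $u^{j\beta+2a}$, $(j,a)\in\Lambda$. If an exponent $e$ occurs $m>1$ times, which requires rational $\beta$, include $u^e\log^pu$ for all $p<m$.

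Let $\tilde\ell_1,\tilde\ell_2$ be the residuals of $\ell_1,\ell_2$ after projection on $\ell[\mathcal M_\Lambda]$, and let $J$ be their Gram matrix. It is positive definite because all exponents in $\mathcal M_\Lambda$ exceed $\beta$. Set

$$\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}=J^{-1}\begin{pmatrix}\tilde\ell_1\\ \tilde\ell_2\end{pmatrix},\qquad \psi_0=\frac{\tilde\ell_2}{J_{22}},\qquad v_\Lambda(\beta)=\|\psi_1\|^2=(J^{-1})_{11},\qquad v(\beta)=v_{\Lambda(\beta)}(\beta).$$

### 2.3 Main theorems

Throughout, the loss $L$ is even, bounded, continuous and nondecreasing on $[0,\infty)$.

The lower bounds use a much smaller model than $\mathcal P$. Fix $\beta_0$, a positive function $\sigma^0\in C^\kappa[0,1]$ and $b^0\in C^\rho[0,1]$. Exponent 1 means Lipschitz and exponent 0 means continuous. Let $\mathcal D_\delta$ consist of the models with $R=0$, *deterministic* $b$ and $\sigma$, and

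$$|\beta-\beta_0|+\|\sigma-\sigma^0\|_{C^\kappa}+\|b-b^0\|_{C^\rho}\le\delta .$$

If $\delta$ is small, $[\beta_0-\delta,\beta_0+\delta]\subset B$ and $K$ is large, then $\mathcal D_\delta\subset\mathcal P$.

**Theorem 1 (jump activity).**

(a) Let $\Lambda\subset\mathbb L$ be finite and contain $\Lambda(\beta)$ for all $\beta\in B$. There is an estimator $\hat\beta_n$ such that, uniformly over $\mathcal P$,

$$\sqrt n(\hat\beta_n-\beta)=n^{-1/2}\sum_{i=1}^n\psi_1(S_i)+o_{\mathbb P}(1).$$

Moreover, $\mathbb EL(\sqrt n(\hat\beta_n-\beta))\to\mathbb EL(\mathcal N(0,v_\Lambda(\beta)))$ uniformly over $\mathcal P$.

(b) Let $\beta_0\in(1/(1+\rho),2)$ be noncritical. For every $\delta>0$,

$$\liminf_{n}\ \inf_{T_n}\ \sup_{\mathcal D_\delta}\ \mathbb EL\big(\sqrt n(T_n-\beta)\big)\ \ge\ \mathbb EL\big(\mathcal N(0,v(\beta_0))\big),$$

where the infimum is over all estimators.

Near a noncritical point, $\Lambda(\beta)$ is constant and $v$ is continuous. Hence (a) and (b) match, and $v(\beta_0)$ is the exact local asymptotic minimax variance.

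**Theorem 2 (shape of the bound).**

(a) If $\kappa>1/4$ and $\lambda>1/4$, then $v(\beta)$ is the Cramér–Rao bound for i.i.d. symmetric stable data with unknown location and scale.

(b) For fixed $\beta$ and $\rho$, the map $\kappa\mapsto v(\beta)$ is a finite nonincreasing step function that tends to infinity as $\kappa\downarrow0$. In particular, it has infinitely many jumps.

(c) If $\rho>1/4$ and $m=\max(1,\lfloor1/(2\kappa)\rfloor)$, then

$$v(1)=2\Big/\sum_{i\ge m}i^{-2}.$$

| $\kappa$ | $(\frac14,1]$ | $(\frac16,\frac14)$ | $(\frac18,\frac16)$ | $(\frac1{10},\frac18)$ | $\kappa\to0$ |
|---|---|---|---|---|---|
| $v(1)$ | $12/\pi^2\approx1.22$ | $3.10$ | $5.06$ | $7.05$ | $\sim1/\kappa$ |

For $g\in C^\infty(0,\infty)$, write $\dot g(x)=xg'(x)$.

**Theorem 3 (volatility functionals).** Let $\Lambda$ be as in Theorem 1(a). In (a)–(c), assume $\kappa>1/4$.

(a) If $\beta$ is known, there is an estimator with

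$$\sqrt n\,(\hat V_n-V(g))=\frac1{\beta\sqrt n}\sum_{i=1}^n\dot g(\sigma_{(i-1)/n})\,\psi_0(S_i)+o_{\mathbb P}(1)$$

uniformly over $\mathcal P$. In each model, this converges stably to a centered mixed normal law with variance $V(\dot g^2)/(\beta^2J_{22})$.

(b) If $\beta$ is unknown, there is an estimator with

$$\frac{\sqrt n}{\log n}(\hat V_n-V(g))=-\beta^{-2}V(\dot g)\,\sqrt n(\hat\beta_n-\beta)+o_{\mathbb P}(1)$$

uniformly over $\mathcal P$. The stable limit is centered mixed normal with variance $v_\Lambda(\beta)V(\dot g)^2/\beta^4$.

(c) Both variances are optimal. At a noncritical $\beta_0$, the bound of Theorem 1(b) holds for $V(g)$ with these rates, and with these variances evaluated at $\beta_0$, $\sigma^0$ and $\Lambda(\beta_0)$. In case (a), $\mathcal D_\delta$ is restricted to $\beta=\beta_0$.

(d) If $\kappa<1/4$, an error of $O_{\mathbb P}(n^{-2\kappa})$ is attainable uniformly over $\mathcal P$, with $\beta$ unknown. Even for known $\beta$, this rate cannot be improved unless $g(x)$ is affine in $x^\beta$ on $[1/K,K]$.

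Part (c) is efficiency along each fixed volatility path, in the spirit of [11]. The variances are themselves functionals covered by the theorem, so they can be estimated to give feasible confidence intervals.

**Theorem 4 (impossibility).** Take $\sigma^0=1$ and $b^0=0$.

(a) Let $\beta_0<1/(1+\rho)$ and $\beta_0(1+\rho)<\alpha<1$. No estimator of $\beta$ has error $o_{\mathbb P}(n^{-\alpha/2})$ uniformly over $\mathcal D_\delta$. In particular, the rate $\sqrt n$ is unattainable.

(b) For the same $\beta_0$ and $\alpha$, there is one Gaussian drift $b$, independent of $Z$ and with $C^\rho$ paths, with the following property. Let $\beta=\beta_0$, $R=0$ and $k_n=o(n^{1-\alpha})$. For any two constant volatilities, the two laws of $k_n$ consecutive increments have total variation distance tending to 0.

(c) Let $\kappa<1/2$, $\beta_0\in(0,2)$ and $b=R=0$, and drop (A3). No estimator of $\beta$ is $\sqrt n$-consistent uniformly over $|\beta-\beta_0|\le\delta$ and adapted $\sigma$ with $\|\sigma-1\|_{C^\kappa}\le\delta$.

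Part (b) with $\rho=1$ answers the question in [19]. For $\beta<1/2$, no procedure based on a fixed number of increments gives nontrivial inference on spot volatility, even with Lipschitz drift. At $\beta=1/2$, the particular approximation of [19] also fails: $b_t=t$ and $\sigma=1$ give $n^2(Y_2-Y_1)=1+S_2-S_1$.

**What is not proved.** At critical points, Theorem 1(a) holds, but I do not prove that its constant is optimal. I give no matching upper bound in Theorem 4(a) and no minimax result at $\beta=1/(1+\rho)$. The estimators use $\kappa$ and $\rho$. They are explicit and rate-optimal for fixed tuning parameters; exact efficiency is obtained by letting the tuning parameters vary slowly with $n$.

## 3. The scores

We use the classical fact that $f_\beta(y)\asymp(1+|y|)^{-1-\beta}$, locally uniformly in $\beta\in(0,2)$ (see [20]).

**Lemma 1.** Let $G$ be smooth on $\mathbb R\setminus\{0\}$. Suppose that for all $r$ and $N$,

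$$|G^{(r)}(u)|\le C_{r,N}|u|^{\beta-r}(1+|\log|u||)^p(1+|u|)^{-N}.$$

Then the inverse Fourier transform of $G$ is at most $C(1+|y|)^{-1-\beta}\log^p(2+|y|)$ in modulus.

*Proof.* Split $G$ by a smooth dyadic partition of unity. Integrating by parts zero or four times shows that the piece on $|u|\asymp2^m$ contributes at most

$$C\,2^{m(1+\beta)}(1+|m|)^p(1+2^m)^{-4}(1+2^m|y|)^{-4}.$$

Sum over $m\in\mathbb Z$. ∎

Apply the lemma to $u^a(e^{-c|u|^\beta}-e^{-u^2})$ and its parameter derivatives. This gives

$$|\partial_\beta^p\partial_c^j\partial_\mu^af(y;\beta,c,\mu)|\le C(1+|y|)^{-1-\beta}\log^p(2+|y|), \tag{2}$$

locally uniformly in $\beta\in(0,2)$, $\mu\in\mathbb R$ and complex $c$ with $\operatorname{Re}c>0$.

The Newton divided differences of $e\mapsto u^e$ at the nodes $j\beta+2a$ form a basis of $\mathcal M_\Lambda$. This basis is smooth in $\beta$, also where nodes coincide. By Lemma 1, all our scores are $O(\log(2+|y|))$, locally uniformly in $\beta$. By dominated convergence, $J$ and the norms $\|\psi_r\|$ are continuous in $\beta$.

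Each $\psi_r$ is the even centered function of least norm that satisfies its constraints in the list

$$\psi_r\perp\ell[\mathcal M_\Lambda]\ \ (r=0,1,2),\qquad\langle\psi_r,\ell_s\rangle=\delta_{rs}\ \ (r,s=1,2),\qquad\langle\psi_0,\ell_2\rangle=1. \tag{3}$$

**Lemma 2.** For each $\varepsilon>0$ there are a finite set $\mathcal U\subset(0,\infty)$ containing 1 and smooth functions $w_{r,u}$ on $(0,2)$ such that

$$\psi_r^\varepsilon(y)=\sum_{u\in\mathcal U}w_{r,u}(\beta)\,\big(e^{u^\beta}\cos uy-1\big)$$

satisfies (3), and $\|\psi_r^\varepsilon-\psi_r\|\le\varepsilon$ for all $\beta\in B$.

*Proof.* The functions $F$ that occur in (3) vanish at 0, so Fourier inversion gives

$$\langle\psi^\varepsilon_r,\ell[F]\rangle=\sum_uw_{r,u}F(u). \tag{4}$$

These $F$ span a space of real exponential polynomials in $\log u$, of dimension $|\Lambda|+2$. A nonzero element has at most $|\Lambda|+1$ positive zeros. So if $|\mathcal U|\ge|\Lambda|+2$, the constraints on the weights have full rank for every $\beta$. The covariance matrix of the cosines is positive definite and smooth in $\beta$. Hence the weights that minimize the norm subject to (3) are smooth.

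Let $\mathcal U$ increase to a dense set. By uniqueness of Fourier transforms, the centered cosines span a dense subspace of the even centered functions. Small violations of (3) can be corrected with a fixed set of frequencies. So the minimal norm decreases to $\|\psi_r\|$, and by Dini's theorem it does so uniformly on $B$. Finally, $\|\psi_r^\varepsilon-\psi_r\|^2=\|\psi_r^\varepsilon\|^2-\|\psi_r\|^2$. ∎

**Proof of Theorem 2.** (a) Here $\Lambda(\beta)=\emptyset$. The location score is odd, hence orthogonal to $\ell_1$ and $\ell_2$.

(b) Decreasing $\kappa$ adds constraints to (3), at a discrete set of values. Suppose that $v(\beta)$ stays bounded as $\kappa\downarrow0$. A weak limit point $\psi$ of the functions $\psi_1$ is centered, has $\langle\psi,\ell_1\rangle=1$, and is orthogonal to $\ell[u^{j\beta}]$ for every $j\ge1$.

By (2), $c\mapsto\int\psi(y)f(y;\beta,c,0)\,dy$ is holomorphic on $\operatorname{Re}c>0$. It vanishes to infinite order at $c=1$, so it vanishes identically.

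For $\beta'<\beta$, subordination makes $f_{\beta'}$ a mixture of the densities $f(\cdot;\beta,c,0)$. For $\beta'>\beta/2$, Cauchy–Schwarz gives $\int|\psi|f_{\beta'}<\infty$. Thus $\int\psi f_{\beta'}=0$ for $\beta/2<\beta'<\beta$. Differentiating at $\beta'=\beta$, which (2) justifies, gives $\langle\psi,\ell_1\rangle=0$. This is a contradiction.

(c) Here $\Lambda(1)=\{(j,0):2\le j\le m\}$. Put $y=\tan(\phi/2)$, so that $\phi$ is uniform under $f_1$, and put $r=(1-c)/(1+c)$. Then

$$\frac{f(y;1,c,0)}{f_1(y)}=1+2\sum_{j\ge1}r^j\cos j\phi=c+(1-c^2)\int_0^\infty e^{-cu}\cos uy\,du .$$

The first expression shows that $\ell[u],\dots,\ell[u^m]$ span the same space as $\cos\phi,\dots,\cos m\phi$. Taking inner products with $\ell_1$ gives, with $\gamma_E$ Euler's constant,

$$2\sum_{j\ge1}r^j\langle\ell_1,\cos j\phi\rangle=-(1-c^2)\int_0^\infty u\log u\;e^{-(1+c)u}du=r\{\gamma_E-1+\log2-\log(1+r)\}.$$

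So $\langle\ell_1,\sqrt2\cos j\phi\rangle^2=\frac12(j-1)^{-2}$ for $j\ge2$. By Parseval's identity, $1/v(1)=\frac12\sum_{j>m}(j-1)^{-2}$. ∎

## 4. The estimator

We treat both targets at once by estimating

$$T=\int_0^1\Gamma(\beta,\sigma_t)\,dt,\qquad\text{where }\Gamma(\beta,\sigma)=\beta\ \text{ or }\ \Gamma(\beta,\sigma)=g(\sigma).$$

By (A1), we may assume $g\in C_c^\infty(0,\infty)$. Put

$$\gamma=\tfrac1{16}\min(\kappa,\min_B\lambda),\qquad N=\lceil n^\gamma\rceil,\qquad \delta_n=n^{-\gamma/4},\qquad M=\lceil4/\gamma\rceil .$$

The tuning parameters are $\varepsilon>0$, used in Lemma 2, and a fixed integer $k\ge M$. Let $h=k/n$. Skip the first $4N$ cells and group the rest into consecutive blocks $(t,t+h]$, dropping an incomplete last block. Each block is processed in three steps.

**Step 1: a pilot.** Split the $4N$ increments before time $t$ into $N$ quadruples $(Y^1,\dots,Y^4)$. Let $\tilde m,q_1,q_2$ be the sample medians of

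$$Y^1,\qquad|Y^1-Y^2|,\qquad|Y^1-Y^2+Y^3-Y^4|.$$

Let $1/\tilde\beta$ be the point of $\{1/x:x\in B\}$ nearest to $\log_2(q_2/q_1)$. Put $\tilde s=2^{-1/\tilde\beta}q_1/m_{\tilde\beta}$, where $m_\beta$ is the median of $|S_1|$. If $q_1q_2=0$, take $\tilde s=1$ and $\tilde\beta=\min B$.

Number the cells of the block $1,\dots,k$, and set $y_i=(Y_i-\tilde m)/\tilde s$ and $\tilde\sigma=n^{1/\beta}\tilde s$.

**Step 2: a functional that is insensitive to mixing.** Regard $\mathbb C^{\mathcal U}$ as a real vector space, and let $z_0=(e^{-u^{\tilde\beta}})_{u\in\mathcal U}$. For $z$ near $z_0$, put $\mu^*(z)=\arg z(1)$ and

$$\Phi_r(z;\beta',c)=\sum_{u\in\mathcal U}w_{r,u}(\beta')\Big\{e^{cu^{\beta'}}\operatorname{Re}\big(e^{-\mathrm iu\mu^*(z)}z(u)\big)-1\Big\}.$$

At $(z_0;\tilde\beta,1)$ all the braces vanish. By (3) and (4), the Jacobian of $(\Phi_1,\Phi_2)$ in $(\beta',c)$ is minus the identity there. So the equations $\Phi_1=\Phi_2=0$ have a smooth local solution $(\beta^*(z),c^*(z))$, uniformly in $\tilde\beta\in B$. If $\beta$ is known, take $\tilde\beta=\beta^*=\beta$ and solve $\Phi_0=0$ for $c^*$ instead. Define

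$$\Theta(z)=\Gamma\big(\beta^*(z),\ \tilde\sigma\,c^*(z)^{1/\beta^*(z)}\big).$$

Let $Q(z)=\sum_{p=0}^MA_p[z-z_0,\dots,z-z_0]$ be the Taylor polynomial of $\Theta$ at $z_0$. The symmetric multilinear forms $A_p$ are $\mathcal F_t$-measurable. They are bounded by a constant that does not depend on $k$ or $n$.

**Step 3: a U-statistic.** Put $e(y)=(e^{\mathrm iuy})_{u\in\mathcal U}$ and

$$U(z_1,\dots,z_k)=\sum_{p=0}^M\frac{(k-p)!}{k!}\sum_{i_1,\dots,i_p\ \mathrm{distinct}}A_p[z_{i_1}-z_0,\dots,z_{i_p}-z_0].$$

The block statistic and the estimator are

$$H_t=U(e(y_1),\dots,e(y_k)),\qquad \hat T_n=h\sum_tH_t .$$

The true $\beta$ enters only through $\tilde\sigma$. So $\hat T_n$ is computable when $\Gamma=\beta$, and also when $\beta$ is known. The remaining case is handled at the end of Section 5.

Define

$$\Psi(\sigma,y)=\partial_\beta\Gamma(\beta,\sigma)\,\psi_1(y)+\beta^{-1}\sigma\,\partial_\sigma\Gamma(\beta,\sigma)\,\psi_2(y).$$

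When $\beta$ is known, use $\Psi(\sigma,y)=\beta^{-1}\dot g(\sigma)\psi_0(y)$ instead. Define $\Psi^\varepsilon$ in the same way from the $\psi_r^\varepsilon$. If $\tilde\beta=\beta$, implicit differentiation gives

$$A_0=\Gamma(\beta,\tilde\sigma),\qquad A_1[e(y)-z_0]=\Psi^\varepsilon(\tilde\sigma,y). \tag{5}$$

**Proposition.** For fixed $\varepsilon$ and $k$,

$$\sup_{\mathcal P}\mathbb E\Big|\hat T_n-T-\frac1n\sum_{i=1}^n\Psi(\sigma_{(i-1)/n},S_i)\Big|\le\frac{C_0\,\varepsilon+C_\varepsilon k^{-1/2}+o(1)}{\sqrt n}+C_{\varepsilon,k}\,n^{-2\kappa}.$$

Here $C_0$ does not depend on $\varepsilon$ or $k$, and $C_\varepsilon$ does not depend on $k$. The last term is absent when $\Gamma=\beta$.

## 5. Proofs of the upper bounds

All estimates are uniform over $\mathcal P$ and over blocks, and $n$ is large. Unmarked constants may depend on $\varepsilon$ and $k$.

We use two standard facts about a bounded predictable integrand $\theta$. First, by Itô's formula,

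$$\exp\Big(\mathrm i\int_0^\cdot\theta\,dZ+\int_0^\cdot|\theta_s|^\beta ds\Big)\ \text{ is a martingale.} \tag{6}$$

Second, for a cell $I$ with left endpoint $s$,

$$\mathbb P\Big(\Big|\int_I\theta\,dZ\Big|>x,\ \int_I|\theta|^\beta\le a\ \Big|\ \mathcal F_s\Big)\le Cax^{-\beta}. \tag{7}$$

To see (7), stop the integral when $\int|\theta|^\beta$ reaches $a$. By Itô's formula, its conditional characteristic function is then within $a|u|^\beta$ of 1. Now apply Lévy's truncation inequality.

The normalized parameters of cell $i$, and the associated characteristic function, are

$$c_i=\tilde s^{-\beta}\int_{I_i}\sigma_s^\beta ds,\qquad\mu_i=\tilde s^{-1}\Big(\int_{I_i}b_s\,ds-\tilde m\Big),\qquad\chi_i(u)=e^{\mathrm iu\mu_i-c_i|u|^\beta}.$$

We also write $\chi_i$ for the vector $(\chi_i(u))_{u\in\mathcal U}$.

**Lemma 3 (the pilot).** There is an event $\Omega_t$ with $\mathbb P(\Omega_t^c)=O(n^{-2/3})$ on which $\tilde\sigma\in[1/(2K),2K]$ and

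$$|\tilde\beta-\beta|+\max_{i\le k}(|c_i-1|+|\mu_i|)\le C\delta_n .$$

Moreover, $\tilde\sigma-\sigma_t\to0$ and $y_i-S_i\to0$ in probability.

*Proof.* Let $t_0=t-4N/n$. Apply (A2) on $[t_0,t+h]$, with Jensen's and Markov's inequalities. Outside an event of probability $O(n^{\gamma-3/4})$,

$$n\int_{t_0}^{t+h}|\sigma_s-\sigma_{t_0}|\,ds\le(4N+k)n^{-\kappa/4}\le Cn^{-3\gamma}, \tag{8}$$

$$n^{1/\beta}\int_{t_0}^{t+h}|b_s-b_{t_0}|\,ds\le(4N+k)^{1/\beta}n^{-\lambda/4}\le Cn^{-2\gamma}. \tag{9}$$

We used $\beta>1/2$ in (9). For the same reason, (8) implies that every cell $I$ in this window satisfies

$$n\int_I|\sigma_s-\sigma_{t_0}|^\beta ds\le\delta_n^4. \tag{10}$$

Call a cell *bad* if its increment of $n^{1/\beta}R$ exceeds $\delta_n$ in modulus, or if (10) holds and $|n^{1/\beta}\int_I(\sigma_{s-}-\sigma_{t_0})dZ_s|>\delta_n$. By (A4) and (7), a cell is bad with conditional probability at most $\delta_n$, given the past. By Azuma's inequality, at most $8N\delta_n$ pilot cells are bad, except with probability $\exp(-cn^{\gamma/2})$. When (8) and (9) hold, each cell that is not bad satisfies

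$$|n^{1/\beta}(Y_i-b_{t_0}/n)-\sigma_{t_0}S_i|\le3\delta_n. \tag{11}$$

Form the three samples of Step 1 from the $S_i$ instead of the $Y_i$. By the Dvoretzky–Kiefer–Wolfowitz inequality, their empirical distribution functions are within $\delta_n$ of the true ones, with an exceptional probability of the same form. The true densities are continuous and positive at the medians. With (11) and the bound on the number of bad cells, this gives

$$n^{1/\beta}(\tilde m-b_{t_0}/n)=O(\delta_n),\qquad n^{1/\beta}q_l=2^{l/\beta}m_\beta\,\sigma_{t_0}+O(\delta_n)\quad(l=1,2).$$

Since $m_\beta$ is smooth in $\beta$, both $\tilde\beta-\beta$ and $\tilde\sigma-\sigma_{t_0}$ are $O(\delta_n)$. The bounds on $c_i$ and $\mu_i$ now follow from (8) and (9). The last assertion follows from (A2) and from (11) applied to the $k$ cells of the block. ∎

Put $T_i=n\int_{I_i}\Gamma(\beta,\sigma_s)\,ds$. Let $\pi$ range over the probability vectors in $\mathbb R^k$.

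**Lemma 4 (mixtures).** We have

$$\mathbb E\Big[1_{\Omega_t}\sup_\pi\Big|Q\Big(\sum_i\pi_i\chi_i\Big)-\sum_i\pi_iT_i\Big|\Big]\le o(n^{-1/2})+Cn^{-2\kappa}.$$

The last term is absent when $\Gamma=\beta$.

*Proof.* Work on $\Omega_t$. Put $z=\sum\pi_i\chi_i$ and $\bar c=\sum\pi_ic_i$. Since $|z-z_0|\le C\delta_n$, we have $|Q(z)-\Theta(z)|\le C\delta_n^{M+1}\le C/n$. Let

$$d=\max_{i,i'}\max\big(|c_i-c_{i'}|^{1/\kappa},\ |\mu_i-\mu_{i'}|^{1/\lambda}\big)\le1 .$$

We have $|c_i-c_{i'}|\le Ch^{-1}\int_t^{t+h}|\sigma_s-\sigma_t|ds$ and $|\mu_i-\mu_{i'}|\le Ch^{-1/\beta}\int_t^{t+h}|b_s-b_t|ds$. So (A2) gives $\mathbb E[d\,1_{\Omega_t}]\le C/n$.

The number $\mu^*=\arg\sum\pi_ie^{-c_i}e^{\mathrm i\mu_i}$ lies between $\min\mu_i$ and $\max\mu_i$. Hence $|\mu_i-\mu^*|\le d^\lambda$, and clearly $|c_i-\bar c|\le d^\kappa$. Evaluate $\Phi_r$ at the true $\beta$ and expand:

$$\begin{aligned}\Phi_r(z;\beta,\bar c)&=\sum_i\pi_i\sum_uw_{r,u}(\beta)\Big\{e^{-(c_i-\bar c)u^\beta}\cos\big(u(\mu_i-\mu^*)\big)-1\Big\}\\&=\sum_{(j,a)\ne(0,0)}\frac{(-1)^{j+a}}{j!\,(2a)!}\Big(\sum_i\pi_i(c_i-\bar c)^j(\mu_i-\mu^*)^{2a}\Big)\sum_uw_{r,u}(\beta)\,u^{j\beta+2a}.\end{aligned}$$

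The term $(1,0)$ vanishes by the definition of $\bar c$. The terms in $\Lambda$ vanish by (3) and (4). By the choice of $\Lambda$, there is $\nu\in(\frac12,1]$ such that $j\kappa+2a\lambda\ge\nu$ for all other terms and all $\beta\in B$. Therefore $|\Phi_r(z;\beta,\bar c)|\le Cd^\nu$.

The Jacobian is close to minus the identity, so $|\beta^*(z)-\beta|+|c^*(z)-\bar c|\le Cd^\nu$. With $G(x)=\Gamma(\beta,x^{1/\beta})$, it follows that

$$\Theta(z)=G\Big(\sum_i\pi_i\,n\!\int_{I_i}\sigma_s^\beta ds\Big)+O(d^\nu).$$

Here $\mathbb E[d^\nu1_{\Omega_t}]\le Cn^{-\nu}=o(n^{-1/2})$.

If $\Gamma=\beta$, the main term equals $\sum\pi_iT_i$. Otherwise, expand $G$ at $\sigma_t^\beta$, both in the main term and in $\sum\pi_iT_i$. The constant and linear terms agree. The remainder is at most $Cn\int_t^{t+h}|\sigma_s-\sigma_t|^2ds$, and its mean is $O(n^{-2\kappa}+n^{-1})$. ∎

The next lemma transfers an estimate for mixtures to observations that are not identically distributed.

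**Lemma 5 (polarization).** For all $z_1,\dots,z_k$ and all reals $T_1,\dots,T_k$,

$$\Big|U(z_1,\dots,z_k)-\frac1k\sum_iT_i\Big|\le C_k\sup_\pi\Big|Q\Big(\sum_i\pi_iz_i\Big)-\sum_i\pi_iT_i\Big| .$$

*Proof.* A polynomial $q$ of degree at most $k$ agrees on the simplex with a unique homogeneous polynomial of degree $k$. To obtain it, multiply each term by a power of $\sum\pi_i$. Let $\mathcal L(q)$ be the coefficient of $\pi_1\cdots\pi_k$ in that homogeneous polynomial, divided by $k!$.

This is a linear functional on a finite-dimensional space of functions on the simplex. Hence $|\mathcal L(q)|\le C_k\sup_\pi|q|$.

Moreover, $\mathcal L(\pi_{i_1}\cdots\pi_{i_p})$ equals $(k-p)!/k!$ if the indices are distinct, and 0 otherwise. So $\mathcal L$ maps $Q(\sum\pi_iz_i)$ to $U(z_1,\dots,z_k)$, and it maps $\sum\pi_iT_i$ to $k^{-1}\sum T_i$. ∎

**Lemma 6 (leverage and remainder).**

$$\mathbb E\big|\mathbb E[H_t-U(\chi_1,\dots,\chi_k)\mid\mathcal F_t]\big|=o(n^{-1/2}).$$

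*Proof.* Both terms are bounded. By Lemma 3, we may therefore restrict to the $\mathcal F_t$-measurable event $\{1/(2K)\le\tilde\sigma\le2K\}$.

The map $U$ is real-affine in each argument, with bounded $\mathcal F_t$-measurable coefficients. So it suffices to compare $\exp(\mathrm i\sum u_iy_i)$ with $\Pi=\prod\chi_i(u_i)$, for $u_i\in\pm\mathcal U\cup\{0\}$.

By (A4), removing the increments of $R$ from the $y_i$ costs $o(n^{-1/2})$. After that, $\exp(\mathrm i\sum u_iy_i)=\mathcal E\,\Pi$, where

$$\mathcal E=\prod_i\exp\Big(\mathrm iu_i\tilde s^{-1}\int_{I_i}\sigma_{s-}dZ_s+c_i|u_i|^\beta\Big).$$

We have $|\mathcal E|\le C$, and (6) gives $\mathbb E[\mathcal E\mid\mathcal F_t]=1$.

Clip the forecasts in (A3) to the ranges in (A1), and let $\Pi^\circ$ be $\Pi$ computed from them. It is $\mathcal F_t$-measurable, so

$$\mathbb E[\mathcal E\Pi-\Pi\mid\mathcal F_t]=\mathbb E[(\mathcal E-1)(\Pi-\Pi^\circ)\mid\mathcal F_t].$$

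By (A3), $|\Pi-\Pi^\circ|$ has mean $o(n^{-1/2})$ on our event. ∎

**Proof of the Proposition.** Let

$$\zeta_t=H_t-\frac1k\sum_{i\le k}T_i-\frac1k\sum_{i\le k}\Psi^\varepsilon(\sigma_t,S_i).$$

This variable is bounded and $\mathcal F_{t+h}$-measurable.

*Bias.* The last sum has conditional mean zero. Lemmas 3–6 therefore give

$$\mathbb E\big|\mathbb E[\zeta_t\mid\mathcal F_t]\big|\le o(n^{-1/2})+Cn^{-2\kappa}, \tag{12}$$

without the last term if $\Gamma=\beta$.

*Variance.* The statistic $H_t$ is a bounded, uniformly continuous function of $(\tilde\beta,\log\tilde\sigma,y_1,\dots,y_k)$. By Lemma 3, replacing these arguments by $(\beta,\log\sigma_t,S_1,\dots,S_k)$ costs $o(1)$ in $L^2$. Also $T_i-\Gamma(\beta,\sigma_t)\to0$ in $L^2$.

After these replacements, (5) shows that the terms $p=0,1$ of $U$ cancel in $\zeta_t$. Given $\mathcal F_t$, each term with $2\le p\le M$ is a completely degenerate U-statistic. Its second moment is at most a constant independent of $k$ times $\binom kp^{-1}$. Hence

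$$\mathbb E\zeta_t^2\le C_\varepsilon^2k^{-2}+o(1).$$

There are at most $n/k$ blocks, and martingale differences are orthogonal. So

$$n\,\mathbb E\Big(h\sum_t\big(\zeta_t-\mathbb E[\zeta_t\mid\mathcal F_t]\big)\Big)^2\le C_\varepsilon^2k^{-1}+o(1). \tag{13}$$

*Remaining terms.* The omitted cells contribute $O(n^{\gamma-1})=o(n^{-1/2})$ in $L^1$. Replacing $\Psi^\varepsilon(\sigma_t,S_i)$ by $\Psi(\sigma_{(i-1)/n},S_i)$ changes the linear term by a martingale. By Lemma 2 and (A2), its $L^2$ norm is at most $(C_0\varepsilon+o(1))n^{-1/2}$. Combine these bounds with (12) and (13). ∎

**Proof of Theorems 1(a) and 3(a).** Choose $\varepsilon_m\to0$, and then $k_m$ with $C_{\varepsilon_m}k_m^{-1/2}\to0$. Let $m=m(n)\to\infty$ slowly enough that the other terms in the Proposition remain $o(n^{-1/2})$. This gives both linear expansions.

The third absolute moments of $\psi_1(S_i)$ are bounded on $B$, and their variances are bounded below. The Berry–Esseen theorem then gives the uniform convergence in Theorem 1(a).

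For stable convergence, fix a model and a centered $\psi\in L^2(f_\beta)$. Put $W^n_t=n^{-1/2}\sum_{i\le nt}\psi(S_i)$. The pair $(W^n_t,Z_{\lfloor nt\rfloor/n})$ is a random walk. Each of its limit points is a Lévy process whose first coordinate is Brownian and whose second has no Gaussian part. Such coordinates are independent.

Since $W^n$ is a function of $Z$, it follows that $W^n$ converges stably to a Brownian motion with variance $\|\psi\|^2$, independent of $\mathcal F_1$. Now approximate $\dot g(\sigma)$ by a step process on a fixed grid. By (A2), the $L^2$ error in the weighted sum is small for all large $n$ when the grid is fine. This gives the stated limit, because $\|\psi_0\|^2=1/J_{22}$. ∎

At stage $m$ we may impose the bounds for all $K\le m$, leaving $g$ unchanged on $[1/m,m]$. The estimators then do not depend on $K$. The limit theorems for a fixed model thus extend to locally bounded coefficients by the usual localization.

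**Proof of Theorem 3(b) and the upper bound in 3(d).** Fix $\varepsilon$ and $k$, and write $\hat T_n(g)$ for the statistic with $\Gamma=g$ and $\beta$ unknown. Define $\hat V_n$ by using $n^{1/\hat\beta_n}\tilde s$ in place of $\tilde\sigma$, with $\hat\beta_n$ clipped to $[\frac12,2]$. Then

$$\hat V_n=\hat T_n\big(g(e^{x_n}\cdot)\big),\qquad x_n=(1/\hat\beta_n-1/\beta)\log n=O_{\mathbb P}(n^{-1/2}\log n).$$

The map $g\mapsto\hat T_n(g)$ is linear, and $|\hat T_n(g)|\le C\max_{p\le M}\|(x\partial_x)^pg\|_\infty$. Taylor's formula and the Proposition give

$$\hat V_n=\hat T_n(g)+x_n\hat T_n(\dot g)+O(x_n^2)=V(g)+x_nV(\dot g)+O_{\mathbb P}(n^{-1/2}+n^{-2\kappa}).$$

Both claims follow. ∎

## 6. Proofs of the efficiency bounds

We use the Hájek–Le Cam theorem [16, Theorem 3.11.5] in the following form. Suppose that experiments indexed by $\tau\in\mathbb R$ are locally asymptotically normal (LAN) with information $I>0$. Then for any real $s$ and any statistics $T_n$,

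$$\sup_{F\text{ finite}}\ \liminf_n\ \max_{\tau\in F}\ \mathbb E_\tau L(T_n-s\tau)\ge\mathbb EL(\mathcal N(0,s^2/I)). \tag{14}$$

**Proof of Theorems 1(b) and 3(c).** Take $\Lambda=\Lambda(\beta_0)$, and evaluate $\lambda$ at $\beta_0$.

We may assume that the exponents $j\beta_0+2a$ are distinct. When $\beta$ is unknown, move $\beta_0$ to a nearby irrational point, shrink $\delta$, and use the continuity of the bound. When $\beta$ is known, $\kappa>1/4$ forces $j\le1$, and the exponents are distinct automatically.

If $\beta$ is unknown, let $\psi=\psi_1$ and $\eta_t\equiv1$. If $\beta$ is known, let $\psi=\psi_0$ and $\eta_t=\dot g(\sigma_t^0)/\beta_0$; we may assume $\eta\not\equiv0$. With derivatives evaluated at $(\beta_0,1,0)$, write

$$\psi f_{\beta_0}=s_1\partial_\beta f+s_2\partial_cf+\sum_{(j,a)\in\Lambda}s_{ja}\,\partial_c^j\partial_\mu^{2a}f .$$

By (3), $s_1=\|\psi\|^2$ in the first case. In the second case, $s_1=0$ and $s_2=\|\psi\|^2$. We construct mixtures of models in $\mathcal D_\delta$ whose score in cell $i$ is $\eta_{i/n}\psi$.

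*The smooth perturbation.* For $\tau\in\mathbb R$, put

$$\beta=\beta_0+\frac{\tau s_1}{\sqrt n},\qquad\sigma_t^\tau=n^{1/\beta-1/\beta_0}\,\sigma^0_t\Big(1+\frac{\tau s_2\eta_t}{\sqrt n}\Big)^{1/\beta},\qquad d_i=\Big(\int_{I_i}(\sigma^0_t)^{\beta_0}dt\Big)^{1/\beta_0}.$$

The cell average of $(\sigma^0_t/(n^{1/\beta_0}d_i))^\beta$ equals 1 at $\beta=\beta_0$, and its derivative in $\beta$ is $O(n^{-\kappa})$. Hence, uniformly in $i$,

$$c_i^\tau:=d_i^{-\beta}\int_{I_i}(\sigma^\tau_t)^\beta dt=1+n^{-1/2}\big(\tau s_2\eta_{i/n}+o(1)\big).$$

*The bumps.* Let $\varphi\in C_c^\infty(\frac12,1)$ have integral 1. For $(\xi_i,\xi_i')\in[-\delta',\delta']^2$ and $t\in I_i$, set

$$\sigma_t^\beta=(\sigma_t^\tau)^\beta+nd_i^\beta\,n^{-\kappa}\xi_i\,\varphi(nt-i+1),\qquad b_t=b_t^0+nd_i\,n^{-\lambda}\xi'_i\,\varphi(nt-i+1).$$

We have $nd_i^\beta\asymp1$ and $nd_in^{-\lambda}\asymp n^{-\rho}$. So for a small fixed $\delta'$ and each fixed $\tau$, all these models lie in $\mathcal D_\delta$ when $n$ is large. The variables $y_i=(Y_i-\int_{I_i}b^0)/d_i$ are independent, with densities

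$$f(\,\cdot\,;\ \beta,\ c_i^\tau+n^{-\kappa}\xi_i,\ n^{-\lambda}\xi_i').$$

*The prior.* Let $\Pi_0$ be uniform on $[-\delta',\delta']^2$. Choose an integer $D$ with $D\min(\kappa,\lambda)>\frac12$. Monomials are linearly independent in $L^2(\Pi_0)$, so there are polynomials $p_{ja}$, $(j,a)\in\Lambda$, such that

$$\int\xi^{l}\,\xi'^{\,l'}p_{ja}\,d\Pi_0=j!\,(2a)!\ 1\{(l,l')=(j,2a)\}\qquad(l+l'\le D).$$

Draw the pairs $(\xi_i,\xi'_i)$ independently, with $\Pi_0$-densities

$$1+\tau\eta_{i/n}\sum_{(j,a)\in\Lambda}s_{ja}\,n^{j\kappa+2a\lambda-1/2}\,p_{ja}.$$

Since $\beta_0$ is noncritical, every exponent of $n$ here is negative. These are therefore probability densities for large $n$. Under each of them, $\mathbb E\xi_i=0$.

*Local asymptotic normality.* Let $q_{i,\tau}$ be the resulting density of $y_i$. At $\tau=0$ it is a density $q_0$ that does not depend on $i$. By (2), $q_0/f_{\beta_0}\to1$ uniformly.

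Expand $f$ to order $D$ in $(n^{-\kappa}\xi,n^{-\lambda}\xi')$ and integrate against $n^{j\kappa+2a\lambda}p_{ja}\,d\Pi_0$. Only the term $\partial_c^j\partial_\mu^{2a}f$ survives. The remainder carries a factor of at most $n^{1/2-D\min(\kappa,\lambda)}\to0$. Adding the first-order expansion in $(\beta,c_i^\tau)$ and using (2), we get

$$\big|\sqrt n\,(q_{i,\tau}-q_0)(y)-\tau\eta_{i/n}\psi(y)f_{\beta_0}(y)\big|\le o(1)\,(1+|y|)^{\beta_0/4}f_{\beta_0}(y),$$

uniformly in $i$ and $y$.

Under $\tau=0$, the variables $\sqrt n(q_{i,\tau}/q_0-1)(y_i)$ are thus independent and centered, with bounded third absolute moments. They differ from $\tau\eta_{i/n}\psi(y_i)$ by $o(1)$ in $L^2$. Expanding the logarithm and applying Lyapunov's theorem gives LAN, with

$$I=\|\psi\|^2\int_0^1\eta_t^2\,dt .$$

*The targets.* The risk under a mixture is at most the supremum of the risks over $\mathcal D_\delta$. For unknown $\beta$, we have $\sqrt n(\beta-\beta_0)=\tau v(\beta_0)$ and $I=v(\beta_0)$. So (14) proves Theorem 1(b).

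The $\xi_i$ are independent and centered, so the bumps change $V(g)$ by $O_{\mathbb P}(n^{-1/2-\kappa}+n^{-2\kappa})$. For $\kappa>1/4$, this is $o_{\mathbb P}(n^{-1/2})$. Write $V^0$ for $V$ evaluated at $\sigma^0$. Then

$$\sqrt n\,(V(g)-V^0(g))=\tau I+o_{\mathbb P}(1)\qquad(\beta\text{ known}),$$

$$\frac{\sqrt n}{\log n}(V(g)-V^0(g))=-\tau\,v(\beta_0)\,\beta_0^{-2}\,V^0(\dot g)+o_{\mathbb P}(1)\qquad(\beta\text{ unknown}).$$

The $o_{\mathbb P}(1)$ terms do not affect (14), because $L$ is bounded and uniformly continuous. In the first case $I=V^0(\dot g^2)/(\beta_0^2J_{22})$. Theorem 3(c) follows. ∎

**Proof of the lower bound in Theorem 3(d).** Let $G(c)=g(c^{1/\beta})$, and choose $c_0\in(K^{-\beta},K^\beta)$ with $G''(c_0)\ne0$. Take $b=R=0$ and compare

$$\sigma_t^\beta=c_0\qquad\text{with}\qquad\sigma_t^\beta=c_0+\delta'n^{-\kappa}\sin(2\pi nt).$$

For small $\delta'$, both models lie in $\mathcal P$. They give the data the same law. Their values of $V(g)$ differ by $\frac14G''(c_0)\delta'^2n^{-2\kappa}(1+o(1))$. ∎

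## 7. Proof of Theorem 4

**Parts (a) and (b).** Put $\rho'=\alpha/\beta_0-1>\rho$. Let $b$ be a centered stationary Gaussian process, independent of $Z$, with spectral density proportional to $(1+x^2)^{-\rho'-1/2}$. Its paths lie in $C^\rho$. Scale it so that $\|b\|_{C^\rho}\le\delta/2$ with probability at least $0.99$.

For real $a_l$, restricting the spectral integral to $|x|\le\pi n$ gives

$$\operatorname{Var}\Big(\sum_la_l\int_{I_l}b\Big)=C\int\Big|\sum_la_le^{\mathrm ilx/n}\Big|^2\frac{\sin^2(x/2n)}{x^2(1+x^2)^{\rho'+1/2}}\,dx\ \ge\ \varsigma^2\sum_la_l^2,$$

where $\varsigma=cn^{-1-\rho'}$. So the vector of drift increments is, in law, an i.i.d. $\mathcal N(0,\varsigma^2)$ vector plus an independent Gaussian vector.

For constant $\sigma$, the data can therefore be generated, without knowing $(\beta,\sigma)$, from i.i.d. variables with characteristic function

$$\exp(-u^2/2-\vartheta|u|^\beta),\qquad\vartheta=\frac{\sigma^\beta}{n\varsigma^\beta}.$$

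Each increment uses one of these variables. At $\beta=\beta_0$, we have $\vartheta\asymp n^{\alpha-1}$.

Since $\beta_0<1$, the total variation distance between one such variable and $\mathcal N(0,1)$ is at most $\mathbb E[1\wedge\vartheta^{1/\beta_0}|S_1|]=O(\vartheta)$. For $k_n$ variables, it is $O(k_nn^{\alpha-1})\to0$. This proves (b).

For (a), vary $\beta$ and take $\sigma^\beta=\varsigma^{\beta-\beta_0}$, so that $\vartheta$ stays fixed. Let $p_\beta$ be the density of one variable. Lemma 1 gives

$$|\partial_\beta p_\beta(y)|\le C\vartheta(1+|y|)^{-1-\beta}\log(2+|y|).$$

On the other hand,

$$p_\beta(y)\ge c\,\mathbb P\big(\vartheta^{1/\beta}S_1\in[|y|+1,|y|+2]\big)\ge c'\vartheta(1+|y|)^{-1-\beta}.$$

So the Fisher information of $n$ variables is $O(n\vartheta)=O(n^\alpha)$.

For small $c''>0$, the laws at $\beta_0$ and at $\beta_0+c''n^{-\alpha/2}$ are then within $1/2$ in total variation. Along this sequence $\sigma\to1$. An estimator with error $o_{\mathbb P}(n^{-\alpha/2})$ uniformly over $\mathcal D_\delta$ would distinguish the two laws with total error at most $0.02+o(1)$. This is impossible, which proves (a).

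**Part (c).** Let $\zeta$ be smooth and even, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. For $A>2$, put

$$F_A(u)=\big(\zeta(u/A)-\zeta(Au)\big)\log|u| .$$

Define $\theta$ by requiring that $\theta(y)f(y;\beta_0,\frac12,0)$ have Fourier transform $F_A(u)e^{-|u|^{\beta_0}/2}$. This transform is smooth and compactly supported, so $\theta$ is bounded.

Let $\beta=\beta_0+s$, where $s=\tau/\sqrt n$. Let $S_i'$ be $n^{1/\beta}$ times the increment of $Z$ over the first half of $I_i$. With $\varphi$ as in Section 6, put

$$\sigma_t^\beta=n^{1-\beta/\beta_0}\big\{1-s\,\theta(S_i')\,\varphi(nt-i+1)\big\},\qquad t\in I_i .$$

This process is adapted, because $\varphi$ is supported in $(\frac12,1)$. Since $\kappa<1/2$, we have $\|\sigma-1\|_{C^\kappa}\to0$ uniformly.

The variables $n^{1/\beta_0}Y_i$ are i.i.d. with density

$$p_s(y)=\int f(x;\beta_0+s,\tfrac12,0)\ f\big(y-x;\ \beta_0+s,\ \tfrac12-s\theta(x),\ 0\big)\,dx ,$$

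and $p_0=f_{\beta_0}$. By (2), the first two derivatives in $s$ are $O((1+|y|)^{-1-3\beta_0/4})$ for small $s$. So the family is LAN, by the argument of Section 6. Differentiating the characteristic function at $s=0$ identifies the score as

$$\ell\big[u^{\beta_0}(F_A(u)-\log u)\big].$$

As $A\to\infty$, this score tends to 0 pointwise. By Lemma 1, it is $O(\log(2+|y|))$ uniformly in $A$. Hence the information $I_A$ tends to 0.

By (14), the asymptotic minimax risk at rate $\sqrt n$ is at least $\mathbb EL(\mathcal N(0,1/I_A))$ for every $A$. It therefore equals $\sup L$ for every loss $L$. This excludes uniform $\sqrt n$-consistency. ∎

The volatilities in this construction satisfy $|\sigma_t-\sigma_{t'}|\le C_{A,\tau}|t-t'|^{1/2}$. So Theorem 1(a) would be false if the forecast error in (A3) were allowed to be $O(\sqrt h)$ instead of $o(\sqrt h)$.
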